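\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Greedy sequences and the least energy of point sequences on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\'opez-Garc\'{\i}a and Wagner conjectured that, among all infinite
sequences on the unit circle, the Leja and greedy sequences have the
smallest upper limit of the normalised logarithmic or Riesz $s$-energy.
We show that this is false for every $s\ge0$. One explicit sequence is
a counterexample for all $s$ at once, and its normalised energies
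converge to limits given in closed form. We also bound the best
possible constant from below. For $s>1$ this determines it up to the
factor $\zeta(s)$, hence asymptotically as $s\to\infty$. Finally, for
each $s>1$ we give a smooth compact one-dimensional manifold on which
no greedy sequence has a limit distribution.

\medskip\noindent
\emph{2020 Math.\ Subj.\ Class.:} 31C20; 31A15, 11K31.
\end{abstract}

\section{Introduction}

The $N$-point sets of least logarithmic or Riesz energy on the unit
circle are the regular $N$-gons. They are not nested, so the initial
sections of an infinite sequence must have somewhat larger energy. The
classical way of producing a good sequence, due to Edrei and Leja, is
to put each new point where the potential of the earlier ones is
smallest. L\'opez-Garc\'{\i}a and Saff \cite{LS} studied these
\emph{greedy} sequences for general kernels.

On the circle, L\'opez-Garc\'{\i}a and Wagner \cite{LW} showed that the
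normalised energies of greedy sequences oscillate, and described their
upper limits. They conjectured that no sequence has a smaller upper
limit \cite[Conjecture~2.1]{LW}. The main purpose of this paper is to
disprove the conjecture in all its cases.

There is a classical precedent in best packing, which corresponds to
$s=\infty$. De Bruijn and Erd\H{o}s \cite{BE} found that for this
problem the sequence $\log_2(2n+1)$ modulo $1$ is optimal, and better
than repeated bisection. Further extremal properties of its gaps were
studied by Ramshaw \cite{Ra}. This sequence is also good for large
finite $s$. It is not uniformly distributed, however, so for $s\le1$
it misses even the leading term of the minimal energy. We shall use
the points of de Bruijn and Erd\H{o}s in a different order, which makes
them uniformly distributed.

\medskip
We now fix the notation. The unit circle is identified with
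$\TT=\mathbb{R}/\ZZ$ through $t\mapsto e^{2\pi it}$. For $0<t<1$ and
$u>0$ put
\[
\begin{array}{lll}
f(t)=(2\sin\pi t)^{-s},&\quad\varphi(u)=u^{-s}&\quad\text{if }s>0,\\[2pt]
f(t)=-\log(2\sin\pi t),&\quad\varphi(u)=-\log u&\quad\text{if }s=0 .
\end{array}
\]
The function $f$ is strictly convex, $f(1-t)=f(t)$, and
$f''(t)\le C\min(t,1-t)^{-s-2}$. Here and below constants may depend on
$s$. The \emph{energy} of an $N$-point set $\omega\subset\TT$ is
\[
E(\omega)=\sum_{x,y\in\omega,\ x\ne y}f(x-y).
\]
For a regular $N$-gon it equals $Ne(N)$, where
$e(N)=\sum_{k=1}^{N-1}f(k/N)$. It is known, see Brauchart, Hardin and
Saff \cite{BHS}, that
\begin{equation}\label{eq:e}
e(N)=\begin{cases}
-\log N,& s=0,\\
I_sN+c_sN^s+o(N^s),& s>0,\ s\ne1,\\
\frac N\pi\bigl(\log N+\gamma+\log\frac2\pi\bigr)+o(N),& s=1 .
\end{cases}
\end{equation}
Here $\gamma$ is Euler's constant, $c_s=2\zeta(s)/(2\pi)^s$,
$I_s=\int_0^1f$ for $s<1$, and we set $I_s=0$ for $s>1$.

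\begin{definition}
The \emph{excess} of an $N$-point set $\omega$ is
\[
X(\omega)=\frac{E(\omega)-Ne(N)}{N^{1+s}} .
\]
For a sequence $x_0,x_1,\dots$ of distinct points write
$\omega_N=\{x_0,\dots,x_{N-1}\}$. We set
\[
\Lambda_s=\inf\ \limsup_{N\to\infty}X(\omega_N),
\]
with the infimum over all such sequences in $\TT$.
\end{definition}

\begin{definition}
A sequence is \emph{greedy} if, for each $n\ge1$, the point $x_n$
minimises the potential $x\mapsto\sum_{i<n}f(x-x_i)$. We denote by
$\Gamma_s$ the value of $\limsup X(\omega_N)$ for a greedy sequence. By
Proposition~\ref{prop:greedy} it does not depend on the sequence.
\end{definition}

The normalised energies used in \cite{LW} are
\[
\frac{E+N\log N}{N},\qquad \frac{E-I_sN^2}{N^{1+s}},\qquad
\frac{E-\pi^{-1}N^2\log N}{N^2},\qquad \frac{E}{N^{1+s}}
\]
for $s=0$, $0<s<1$, $s=1$ and $s>1$, respectively. By \eqref{eq:e} each
of them differs from $X$ by a constant plus $o(1)$. Thus the conjecture
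says precisely that $\Lambda_s=\Gamma_s$ for all $s\ge0$. In the
logarithmic case $\Gamma_0=\log(4/3)$, see \cite{LW}.

The reason why it fails is the following. The excess of a greedy
sequence is, up to $o(1)$, a periodic function of $\log_2N$, and
$\Gamma_s$ is the maximum of this function. We construct a sequence
that looks greedy on every short arc, but whose phase runs through one
full period as we go round the circle. Its excess therefore tends to the
\emph{mean} of the periodic function. This is done in
\S\ref{sec:greedy} and \S\ref{sec:phase}. In \S\ref{sec:entropy} we
bound $\Lambda_s$ from below; its positivity for $s>1$ is due to
\cite{LS}. The results are collected in \S\ref{sec:sum}, and
\S\ref{sec:dist} concerns the distribution of greedy points. We do not
find the exact value of $\Lambda_s$ for any fixed $s$.

\section{Greedy sequences and their excess}\label{sec:greedy}

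Let $\varepsilon_j(n)$ be the binary digits of
$n=\sum_j\varepsilon_j(n)2^j$. The \emph{van der Corput sequence} is
$v_n=\sum_j\varepsilon_j(n)2^{-j-1}$, and we write
$V_N=\{v_0,\dots,v_{N-1}\}$. Directly from the definition,
\begin{equation}\label{eq:vdc}
v_{i+2^qm}=v_i+2^{-q}v_m\qquad(0\le i<2^q,\ m\ge0).
\end{equation}
The next proposition is known, see Bia\l as-Cie\.z and Calvi \cite{BC}
for $s=0$ and \cite{LS,LW} in general. We include its short proof.

\begin{proposition}\label{prop:greedy}
The potential of the first $n$ points of any greedy sequence has the
minimum
\[
U(n)=\sum_{j}\varepsilon_j(n)\bigl(e(2^{j+1})-e(2^j)\bigr).
\]
The sequence $(v_n)$ is greedy.
\end{proposition}

\begin{proof}
For a regular $M$-gon $P$ let $P'=P+\frac1{2M}$. On each gap of $P$ the
potential of $P$ is strictly convex and symmetric about the midpoint.
So it attains its minimum $e(2M)-e(M)$ exactly on $P'$.

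We show by induction that the first $n$ points split into regular
$2^j$-gons $P_j$, one for each $j$ with $\varepsilon_j(n)=1$, such that
$P_i\cup P_i'\subset P_j'$ for $i<j$. This is clear for $n=1$. If it
holds for $n$, the potentials of the $P_j$ have common minimum points.
Hence the minimum of their sum is $U(n)$, and $x_n$ lies in every
$P_j'$.

Let $r$ be the least index with $\varepsilon_r(n)=0$, and put
$Q=\{x_n\}\cup P_0\cup\dots\cup P_{r-1}$. If $r\ge1$, counting points
gives $\{x_n\}=P_0'$ and $P_i\cup P_i'=P_{i+1}'$ for $i+1<r$, so that
$Q=P_{r-1}\cup P_{r-1}'$. In every case $Q$ is a regular $2^r$-gon
contained in each $P_j'$ with $j>r$. These $P_j'$ are invariant under
translation by $2^{-r-1}$, so they contain $Q'$ as well. This completes
the induction.

For the last assertion let $\varepsilon_j(n)=1$ and write
$n=2^{j+1}m+2^j+l$ with $0\le l<2^j$. By \eqref{eq:vdc} the points
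$v_{2^{j+1}m+i}$, $0\le i<2^j$, form the polygon
$P_j=2^{-j}\ZZ+2^{-j-1}v_m$. These polygons partition $V_n$, and
$v_n=v_l+2^{-j-1}+2^{-j-1}v_m$ lies in $P_j'$ for each $j$.
\end{proof}

In particular, the first $N$ points of every greedy sequence have the
energy $E(V_N)=2\sum_{n<N}U(n)$. Let
$\eta(s)=\sum_{n\ge1}(-1)^{n-1}n^{-s}$ and define
\begin{equation}\label{eq:mu}
\mu_s=\begin{cases}
1+\log\dfrac{\sqrt2}{\pi},&s=0,\\[8pt]
c_s\Bigl(\dfrac{2(2^s-1)\,\eta(s)}{s(s+1)\log2}-1\Bigr),&s>0,\ s\ne1,\\[8pt]
\dfrac1\pi\Bigl(\gamma+\dfrac32\log2-\dfrac32\Bigr),&s=1 .
\end{cases}
\end{equation}
The oscillation of the greedy energy is the subject of \cite{LW}. We
need it in the following form, together with its mean value.

\begin{proposition}\label{prop:G}
There is a continuous $1$-periodic function $G$ such that
\[
X(V_N)=G(\log_2N)+o(1).
\]
It satisfies $G(0)=0$, $\max G=\Gamma_s$ and $\int_0^1G=\mu_s$.
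\end{proposition}

\begin{proof}
Once $G$ is found, $G(0)=0$ holds because $V_{2^j}$ is a regular
polygon. Also $\max G=\Gamma_s$, because every point of $\TT$ is a
limit point of $\log_2N$ modulo $1$.

For $s=0$ we have $U(n)=-\log2\sum_j\varepsilon_j(n)$. Delange's theorem
\cite{De} states that
\[
\sum_{n<N}\sum_j\varepsilon_j(n)=\tfrac12N\log_2N+N\,\Phi(\log_2N),
\]
where $\Phi$ is continuous and $1$-periodic with mean
$\frac{\log(2\pi)-1}{2\log2}-\frac34$. So $G=-2\Phi\log2$ has the
required properties.

Let $s>0$, and let $b(x)$ be the measure of the set of $t\in[0,x]$ with
$\lfloor t\rfloor$ odd. Then $b=0$ on $[0,1]$ and $0\le b(x)\le x/2$.
With $\xi_j=N2^{-j}$ we have $\sum_{n<N}\varepsilon_j(n)=2^jb(\xi_j)$.
Therefore
\[
E(V_N)=2\sum_{j\ge0}\bigl(e(2^{j+1})-e(2^j)\bigr)2^jb(\xi_j),\qquad
2\sum_{j\ge0}4^jb(\xi_j)=N(N-1).
\]
We insert \eqref{eq:e}. Only the terms with $2^j<N$ occur, so the
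errors add up to $N\sum_{2^j<N}o(2^{js})=o(N^{1+s})$. The result is
\[
X(V_N)=o(1)+\begin{cases}
c_s\Bigl(2(2^s-1)\sum_j\xi_j^{-1-s}b(\xi_j)-1\Bigr),&s\ne1,\\[4pt]
\frac2\pi\Bigl(\log2-\sum_j\xi_j^{-2}b(\xi_j)\log\xi_j\Bigr),&s=1 .
\end{cases}
\]
Extending the sums to all $j\in\ZZ$ changes them by $o(1)$. The
extended series converge locally uniformly in $\log_2N$ and define the
continuous periodic function $G$.

The mean of $\sum_{j\in\ZZ}g(2^{t-j})$ over a period is
$\frac1{\log2}\int_0^\infty g(x)\,\frac{dx}x$. Integration by parts
gives
\[
\int_0^\infty x^{-2-s}b(x)\,dx
=\frac1{s+1}\sum_{k\ge1}\int_{2k-1}^{2k}x^{-1-s}\,dx
=\frac{\eta(s)}{s(s+1)} ,
\]
which proves $\int_0^1G=\mu_s$ for $s\ne1$. For $s=1$ we differentiate
this identity in $s$ and use $\eta(1)=\log2$ and
$\eta'(1)=\gamma\log2-\frac12\log^22$. We get
\[
\int_0^\infty x^{-3}b(x)\log x\,dx
=\Bigl(\frac34-\frac\gamma2+\frac{\log2}4\Bigr)\log2,
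\]
and the mean is $\mu_1$.
\end{proof}

We shall also use the standard discrepancy bound for $V_m$ in a local
form.

\begin{lemma}\label{lem:disc}
All gaps of $V_m$ have length between $\frac1{2m}$ and $\frac2m$. For
every half-open arc $J$ of length $d\in(0,1]$,
\[
\bigl|\#(V_m\cap J)-md\bigr|\le3+\log_2^+(md).
\]
\end{lemma}

\begin{proof}
If $2^j\le m<2^{j+1}$, then $V_{2^j}\subset V_m\subset V_{2^{j+1}}$,
which gives the first claim. For the second, choose $q\ge0$ with
$\frac12<2^qd\le1$ and split $V_m$ into the polygons $P_j$ as above. At
most $2+\log_2^+(md)$ of them have $j\ge q$, and each of these
contributes an error of at most $1$. The remaining points, fewer than
$2^q$ in number, lie on one regular $2^q$-gon by \eqref{eq:vdc}. At most
one of them is in $J$, so together they contribute an error of at most
$1$.
\end{proof}

\section{Excess and phase}\label{sec:phase}

First we show that the excess of a well distributed set is determined
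by the distances between near neighbours. List an $N$-point set as
$0\le t_1<\dots<t_N<1$, put $t_{i+N}=t_i+1$, and define the
\emph{spacings} $u_{i,k}=N(t_{i+k}-t_i)$. Then
\begin{equation}\label{eq:Xk}
X(\omega)=\sum_{k=1}^{N-1}X_k(\omega),\qquad
X_k(\omega)=\frac1{N^{1+s}}\sum_{i=1}^N
\Bigl(f\Bigl(\frac{u_{i,k}}N\Bigr)-f\Bigl(\frac kN\Bigr)\Bigr).
\end{equation}
The mean of $u_{i,k}$ over $i$ is $k$, so $X_k\ge0$ by convexity. By
symmetry, $X_{N-k}=X_k$.

\begin{definition}
Let $L\ge1$. The set $\omega$ is \emph{$L$-regular} if $u_{i,1}\ge1/L$
and $|u_{i,k}-k|\le Lk^{1/3}$ for all $i$ and all $1\le k\le N$.
\end{definition}

By Lemma~\ref{lem:disc} the spacings of $V_m$ satisfy
$|u_{i,k}-k|\le3+\log_2(2k)$. So all the sets $V_m$ are $L$-regular
with one absolute constant $L$.

\begin{lemma}\label{lem:local}
Let $\omega$ be an $L$-regular set of $N>2K$ points, and put
\[
Y_K(\omega)=\frac{2}{(2\pi)^sN}\sum_{i=1}^N\sum_{k=1}^K
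\bigl(\varphi(u_{i,k})-\varphi(k)\bigr).
\]
Then $|X(\omega)-Y_K(\omega)|\le C_LK^{-1/3}+C_{L,K}N^{-2}$.
\end{lemma}

\begin{proof}
Let $k\le N/2$. Both $u_{i,k}$ and $N-u_{i,k}$ are at least $k/L$, so
$f''\le C_L(N/k)^{s+2}$ between $u_{i,k}/N$ and $k/N$. Expand $f$ about
$k/N$ in \eqref{eq:Xk}. The linear terms cancel, and we obtain
$0\le X_k\le C_Lk^{-s-4/3}$. Hence the terms with $K<k<N-K$ contribute
at most $C_LK^{-1/3}$.

For $k\le K$ the spacings lie in $[1/L,(L+1)K]$. For $u$ in this range,
\[
N^{-s}\bigl(f(u/N)-f(k/N)\bigr)
=(2\pi)^{-s}\bigl(\varphi(u)-\varphi(k)\bigr)+O(N^{-2}).
\]
Together with $X_{N-k}=X_k$ this gives the assertion.
\end{proof}

We come to the construction. Let $\psi(y)=\log_2(1+y)$, which maps
$[0,1]$ onto itself. Its relevant property is
\begin{equation}\label{eq:psi}
\psi'(y)=2^{-\psi(y)}/\log2 .
\end{equation}
A \emph{$p$-cell} is an interval $[l4^{-p},(l+1)4^{-p})$ with
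$0\le l<4^p$.

\begin{definition}
Put $y_0=0$. For $n\ge1$ let $p$ be given by $32^p\le n<32^{p+1}$, and
let $I$ be the $p$-cell with $v_n\in\psi(I)$. Let $y_n$ be the first
term of the van der Corput sequence that lies in $I$ and is not among
$y_0,\dots,y_{n-1}$. Finally, put
\[
z_n=\psi(y_n),\qquad Z_N=\{z_0,\dots,z_{N-1}\}\subset\TT .
\]
\end{definition}

The sequence $(z_n)$ does not depend on $s$.

\begin{lemma}\label{lem:Z}
Let $32^p\le N\le32^{p+1}$ with $p$ large. For a $p$-cell $I$ let $m_I$
be the number of $n<N$ with $y_n\in I$. Then, with absolute implied
constants:
\begin{enumerate}
\item[(a)] $m_I=N4^{-p}\psi'(y)\bigl(1+O(4^{-p})\bigr)$ for every
$y\in I$, and in particular $m_I\asymp8^p$;
\item[(b)] the endpoints of $\psi(I)$ belong to $Z_N$, and the
consecutive spacings $u_{i,1}$ of $Z_N$ in $\psi(I)$ are those of
$V_{m_I}$, each multiplied by a factor $1+O(4^{-p})$;
\item[(c)] $Z_N$ is $L$-regular with an absolute constant $L$.
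\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two facts valid for all $p\ge0$. By \eqref{eq:vdc} the
van der Corput points in a $p$-cell $I=[\alpha,\alpha')$ are, in their
order of appearance, $\alpha+4^{-p}v_j$, $j=0,1,\dots$. An initial
section of this list meets each subcell in an initial section of the
list of that subcell. So, by induction on $N$,
\begin{equation}\label{eq:cell}
\{y_0,\dots,y_{N-1}\}\cap I=\alpha+4^{-p}V_{m_I}.
\end{equation}

Next put $F_N(y)=\#\{n<N:y_n<y\}-N\psi(y)$ for $0\le y\le1$. We claim
that
\begin{equation}\label{eq:F}
\|F_N\|_\infty=O(2^p).
\end{equation}
If $y$ is an endpoint of a $p$-cell and $32^p\le n<N$, then $y_n<y$
holds exactly when $v_n<\psi(y)$. By Lemma~\ref{lem:disc} we get
$F_N(y)=F_{32^p}(y)+O(p+1)$ at such points. For
$y=(1-\theta)\alpha+\theta\alpha'$ inside a cell, \eqref{eq:cell},
Lemma~\ref{lem:disc} and the boundedness of $\psi''$ give
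\[
F_N(y)=(1-\theta)F_N(\alpha)+\theta F_N(\alpha')+O(p+1)+O(N16^{-p}).
\]
Thus $\|F_N\|_\infty\le\|F_{32^p}\|_\infty+C2^p$, and \eqref{eq:F}
follows by summing over $p$.

By \eqref{eq:F} we have $m_I=N|\psi(I)|+O(2^p)$, while
$N|\psi(I)|\asymp8^p$. This proves (a). In particular $m_I\ge1$ for all
$I$, so by \eqref{eq:cell} the left endpoint of every cell has been
chosen. A gap of $V_{m_I}$ of length $g$ corresponds to a gap of $Z_N$
of length $4^{-p}\psi'(y)g$ with some $y\in I$. Hence (b) follows from
(a).

By (b), $u_{i,1}\ge1/3$ for large $p$. If $k\ge\min_Im_I$, then
\eqref{eq:F} gives $|u_{i,k}-k|\le2\|F_N\|_\infty=O(k^{1/3})$. If
$k<\min_Im_I$, then $k$ consecutive gaps lie in at most two of the arcs
$\psi(I)$. By (b) and Lemma~\ref{lem:disc},
\[
|u_{i,k}-k|=O\bigl(k4^{-p}+\log(2k)\bigr)=O(k^{1/3}),
\]
because $k=O(8^p)$. This proves (c).
\end{proof}

\begin{theorem}\label{thm:Z}
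For every $s\ge0$ we have $\lim_{N\to\infty}X(Z_N)=\mu_s$.
\end{theorem}

\begin{proof}
Fix $K$ and let $p$ be as in Lemma~\ref{lem:Z}. For all but $K$ of the
points of $Z_N$ in $\psi(I)$, the next $K$ gaps also lie in $\psi(I)$.
The spacings with $k\le K$ stay in a compact subset of $(0,\infty)$, on
which $\varphi$ is bounded and Lipschitz. Lemma~\ref{lem:Z}(b) therefore
yields
\[
Y_K(Z_N)=\sum_I\frac{m_I}N\,Y_K(V_{m_I})+O_K\bigl(4^{-p}+4^p/N\bigr),
\]
and the error tends to $0$. Apply Lemma~\ref{lem:local} to $Z_N$ and to
each $V_{m_I}$, and let first $N$ and then $K$ tend to infinity. With
Proposition~\ref{prop:G} we find
\[
X(Z_N)=\sum_I\frac{m_I}N\,X(V_{m_I})+o(1)
=\sum_I\frac{m_I}N\,G(\log_2m_I)+o(1).
\]
By Lemma~\ref{lem:Z}(a) and \eqref{eq:psi} we have, uniformly in $I$
and in $t\in\psi(I)$,
\[
\frac{m_I}N=(1+o(1))\,|\psi(I)|,\qquad
\log_2m_I=\log_2\frac N{\log2}-2p-t+o(1).
\]
Since $G$ is continuous and $1$-periodic, it follows that
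\[
X(Z_N)=\int_0^1G\Bigl(\log_2\frac N{\log2}-t\Bigr)dt+o(1)=\mu_s+o(1).
\qedhere
\]
\end{proof}

\section{Excess and entropy}\label{sec:entropy}

For a lower bound we keep only nearest neighbours in \eqref{eq:Xk}. The
resulting problem about gaps can be solved exactly. Put
\[
\beta_s=\int_1^2\varphi\Bigl(\frac1{x\log2}\Bigr)dx-\varphi(1)
=\begin{cases}
\dfrac{(2^{s+1}-1)\log^s2}{s+1}-1,&s>0,\\[6pt]
\log(4\log2)-1,&s=0 .
\end{cases}
\]
Since $\int_1^2dx/(x\log2)=1$, Jensen's inequality shows that
$\beta_s>0$.

A new point splits one gap into two. We compare what this costs in
energy with the increase of the entropy of the partition. The use of
entropy is familiar from random interval splitting, see Slud \cite{Sl}.
For $u,v>0$ let
\[
h(u,v)=(u+v)\log(u+v)-u\log u-v\log v .
\]

\begin{lemma}\label{lem:split}
There is a $\lambda>0$ such that for all $u,v>0$
\[
\varphi(u)+\varphi(v)-\varphi(u+v)\ge(1+s)(1+\beta_s)
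+\lambda\bigl(1-h(u,v)\bigr).
\]
\end{lemma}

\begin{proof}
Let $a=1/\log4$. The function $\chi(u)=2\varphi(u)-\varphi(2u)$ is
convex and strictly decreasing, and $\chi(a)=(1+s)(1+\beta_s)$. Take
$\lambda=-a\chi'(a)>0$. Then $\chi(u)+\lambda u/a$ has its minimum
$\chi(a)+\lambda$ at $u=a$. Put $W(u)=\varphi(u)-\lambda u\log u$. We
must show that
\[
J(u,v)=W(u)+W(v)-W(u+v)\ge\chi(a)+\lambda .
\]
For $u\le v$ we have $J(u,v)\ge\varphi(u)+\lambda u\log(1+v/u)$. The
right hand side tends to infinity as $u\to0$ or $u\to\infty$, and also
as $v\to\infty$ with $u$ in a compact set. So $J$ attains its minimum,
and at a minimum point
\[
W'(u)=W'(v)=W'(u+v).
\]
Now $uW''(u)=u\varphi''(u)-\lambda$ is strictly decreasing, so $W'$
takes no value more than twice. This forces $u=v$. As
$J(u,u)=\chi(u)+\lambda u/a$, the assertion follows.
\end{proof}

\begin{theorem}\label{thm:gaps}
For a sequence of distinct points in $\TT$ let
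\[
A_N=\frac1N\sum_g\bigl(\varphi(Ng)-\varphi(1)\bigr),
\]
where $g$ runs over the lengths of the $N$ gaps of $\omega_N$. Then
$\limsup A_N\ge\beta_s$. Consequently
$\Lambda_s\ge2(2\pi)^{-s}\beta_s$.
\end{theorem}

\begin{proof}
By convexity $A_N\ge0$, and we may assume that $A_N$ is bounded.
Suppose that $x_N$ splits a gap of $\omega_N$ into pieces of lengths
$u/N$ and $v/N$. Put
\[
\Delta_N=\varphi(u)+\varphi(v)-\varphi(u+v),\qquad h_N=h(u,v).
\]
The entropy $H_N=-\sum_gg\log g$ satisfies $H_1=0$, $H_N\le\log N$ and
$H_{N+1}-H_N=h_N/N$. Hence $\sum_{N<n}(1-h_N)/N\ge0$, and
Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:sum}
\sum_{N<n}\frac{\Delta_N}N\ge(1+s)(1+\beta_s)\log n .
\end{equation}

On the other hand, $\Delta_N$ is the change in $\sum_g\varphi(Ng)$ when
the gaps of $\omega_N$ are replaced by those of $\omega_{N+1}$. Thus
\[
\Delta_N=\begin{cases}
(1+\frac1N)^s(N+1)(1+A_{N+1})-N(1+A_N),&s>0,\\
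(N+1)\bigl(A_{N+1}+\log(1+\frac1N)\bigr)-NA_N,&s=0 .
\end{cases}
\]
In both cases
\[
\frac{\Delta_N}N=A_{N+1}-A_N+\frac{(1+s)(1+A_{N+1})}N+O(N^{-2}).
\]
Summing and comparing with \eqref{eq:sum} we get
$\sum_{N<n}A_{N+1}/N\ge\beta_s\log n-O(1)$. This proves
$\limsup A_N\ge\beta_s$.

Finally, $X\ge2X_1$ for $N\ge3$ by \eqref{eq:Xk}, and
$f(g)\ge\varphi(2\pi g)$. It follows that
$X(\omega_N)\ge2(2\pi)^{-s}A_N-o(1)$, which gives the last assertion.
\end{proof}

The constant $\beta_s$ is sharp. It is attained by the sequence of de
Bruijn and Erd\H{o}s in its original order.

\begin{proposition}\label{prop:BE}
Let $x_n=\log_2(2n+1)$ modulo $1$. Then $A_N\to\beta_s$ for all
$s\ge0$, and $X(\omega_N)\to c_s\beta_s$ for $s>1$.
\end{proposition}

\begin{proof}
Each odd number below $2N$ has exactly one multiple by a power of $2$
in $[N,2N)$. Hence $\omega_N=\{\log_2j:N\le j<2N\}$ modulo $1$. The
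spacing of order $k$ starting at $\log_2j$ is $N\log_2(1+k/j)$, provided
that $j+k\le2N$. For $k=1$ this shows that $A_N$ is, up to $o(1)$, a
Riemann sum for $\beta_s$.

All gaps have length at least $1/(N\log4)$. For $s>1$ and fixed $k$ we
obtain in the same way
\[
\frac1{N^{1+s}}\sum_if\Bigl(\frac{u_{i,k}}N\Bigr)\longrightarrow
\frac1{(2\pi k)^s}\int_1^2(x\log2)^s\,dx=\frac{1+\beta_s}{(2\pi k)^s},
\]
and the left hand side is at most $Ck^{-s}$ for all $k\le N/2$. By
dominated convergence $E(\omega_N)/N^{1+s}\to c_s(1+\beta_s)$. It
remains to subtract $e(N)/N^s\to c_s$.
\end{proof}

\section{The results collected. Examples}\label{sec:sum}

We now combine the preceding sections, and then look at the size of the
constants in a few cases.

\begin{theorem}\label{thm:main}
For every $s\ge0$,
\[
0<\frac{2\beta_s}{(2\pi)^s}\le\Lambda_s\le\mu_s<\Gamma_s .
\]
In particular, the conjecture of L\'opez-Garc\'{\i}a and Wagner is false
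for every $s\ge0$, and $(z_n)$ is a counterexample in all cases.
\end{theorem}

\begin{proof}
The bounds on $\Lambda_s$ are Theorems~\ref{thm:gaps} and~\ref{thm:Z}.
The continuous function $G$ of Proposition~\ref{prop:G} vanishes at $0$
and has maximum $\Gamma_s\ge\Lambda_s>0$. Its mean $\mu_s$ is therefore
strictly less than $\Gamma_s$.
\end{proof}

\begin{theorem}\label{thm:large}
For every $s>1$,
\[
\frac{2\beta_s}{(2\pi)^s}\le\Lambda_s\le\zeta(s)\,\frac{2\beta_s}{(2\pi)^s}.
\]
As $s\to\infty$,
\[
\Lambda_s\sim\frac4s\Bigl(\frac{\log2}\pi\Bigr)^s
\qquad\text{and}\qquad
\frac{\Gamma_s}{\Lambda_s}\ge\frac{1+o(1)}{s\,(\log2)^{s+1}} .
\]
\end{theorem}

\begin{proof}
The inequalities are Theorem~\ref{thm:gaps} and
Proposition~\ref{prop:BE}. They give the asymptotics of $\Lambda_s$
because $\zeta(s)\to1$. The last estimate follows from
$\Gamma_s/\Lambda_s\ge\mu_s/(c_s\beta_s)$ and \eqref{eq:mu}.
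\end{proof}

Thus the conjectured constant is too large by a factor that grows
exponentially with $s$.

\begin{example}
Let $s=0$. For a sequence $(w_n)$ on the unit circle put
\[
R_N=\frac1N\prod_{0\le i\ne j<N}|w_i-w_j|^{1/N}=e^{-X(\omega_N)} .
\]
The corresponding quantity for the $N$th roots of unity is $1$. Leja
sequences have $\liminf R_N=3/4$, which was conjectured to be best
possible. The sequence $w_n=e^{2\pi iz_n}$ has
\[
\lim_{N\to\infty}R_N=\frac{\pi}{e\sqrt2}=0.817\ldots,
\]
and every sequence has
$\liminf R_N\le\bigl(e/(4\log2)\bigr)^2=0.961\ldots$.
\end{example}

\begin{example}
Let $s=2$, and consider the ratio of $E(\omega_N)$ to the minimal
energy. For greedy sequences it tends to $11/9=1.222\ldots$ along
$N=3\cdot2^j$, by the formula in the proof of
Proposition~\ref{prop:G}. For $(z_n)$ it tends to
$\pi^2/(12\log2)=1.186\ldots$. For the sequence of
Proposition~\ref{prop:BE} it tends to $\frac73\log^22=1.121\ldots$. No
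sequence has an upper limit below $1+\beta_2/\zeta(2)=1.073\ldots$.

So the upper bound of Theorem~\ref{thm:large} is the better one here.
For $s$ close to $1$ the bound $\mu_s$ is better, since it stays
bounded while $c_s\beta_s\to\infty$.
\end{example}

\begin{remark}
Suppose that all gaps of $\omega_N$ have length at least $\delta/N$ for
all large $N$. Theorem~\ref{thm:gaps} gives $\delta^{-s}\ge1+\beta_s$
for every $s>0$. Letting $s\to\infty$ we recover the sharp bound
$\delta\le1/\log4$ of \cite{BE}.
\end{remark}

\section{Greedy sequences and uniform distribution}\label{sec:dist}

Greedy sequences for the kernel $|x-y|^{-s}$ are defined in the same way
on any compact subset of a Euclidean space. On a smooth compact
manifold of dimension $d<s$, the sets of minimal energy are
asymptotically uniformly distributed, by a theorem of Hardin and Saff
\cite{HS}. Greedy best-packing sequences, which correspond to
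$s=\infty$, need not be \cite{LS}. We know of no earlier example with
finite $s$. One is obtained by letting two circles with different
phases compete for the points.

\begin{theorem}
Let $s>1$ and $1<r^s<2^s-1$. Consider the circles
\[
S_1=\{(z,0):|z|=1\},\qquad S_2=\{(0,w):|w|=r\}
\]
in $\mathbb{C}^2$. For every greedy sequence on $S_1\cup S_2$, the
proportion of the first $N$ points that lie on $S_1$ has no limit.
\end{theorem}

\begin{proof}
Every point of $S_1$ has the same distance $D=\sqrt{1+r^2}$ from every
point of $S_2$. Hence the points falling on each circle form a greedy
sequence of that circle. When the circles carry $n_1$ and $n_2$ points,
the minima of the potential on $S_1$ and $S_2$ are, by
Proposition~\ref{prop:greedy},
\[
U(n_1)+n_2D^{-s}\qquad\text{and}\qquad r^{-s}U(n_2)+n_1D^{-s}.
\]
The next point goes to a circle on which this minimum is least.

Put $T(n)=\sum_i\varepsilon_i(n)2^{is}$ and $\kappa=(2^s-1)c_s$. The
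function $T$ is increasing, and $T(2^j-1)<2^{js}/(2^s-1)$. By
\eqref{eq:e},
\[
U(n)=\kappa T(n)+o(2^{js})\qquad\text{uniformly for }n\le2^{j+1}.
\]
In particular $U(n)/n\to\infty$, so each circle receives infinitely many
points.

Choose $q\ge1$ with $1+2^{-qs}<r^s$, and let $j$ be large. Consider a
step at which $n_2$ equals $2^j$ or $2^j+2^{j-q}$ and the next point goes
to $S_2$. We claim that $n_1=2^j$. If $n_1<2^j$, comparison of the two
minima gives
\[
r^{-s}\le\frac1{2^s-1}+o(1),
\]
which is impossible. If $n_1>2^j$, then at an earlier step a point went
to $S_1$ while $S_1$ carried $2^j$ points and $S_2$ at most
$2^j+2^{j-q}$. Comparison of the minima at that step gives
\[
1\le r^{-s}(1+2^{-qs})+o(1),
\]
which is also impossible. So the proportion of points on $S_1$ takes
each of the values $1/2$ and $1/(2+2^{-q})$ infinitely often.
\end{proof}

\end{document}
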